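\documentclass{amsart}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amssymb,amsmath}

\newenvironment{biology}[1]{\vskip 12pt\noindent\textbf{Biological interpretation#1.} \it}{\vskip 12pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\bone}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

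\begin{document}

\title{Stochastic population growth in patchy environments:\\ the high dispersal expansion is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A population that disperses among $n$ patches with randomly fluctuating growth
rates increases or declines at a deterministic long-term rate $\chi(\delta)$,
where $\delta$ is the speed of dispersal. For reversible dispersal and
non-singular noise, Evans, Ralph, Schreiber and Sen proved that
$\chi(\delta)=c_0+c_1/\delta+O(\delta^{-5/4})$ as $\delta\to\infty$. We extend
this to a full series $\sum_k c_k\delta^{-k}$, valid for every irreducible
dispersal matrix and every covariance matrix, whose coefficients are found by
linear algebra. The truncation error has an explicit bound that holds for all
$\delta>0$, involves the dispersal matrix only through its mixing time, and is
exponentially small in $\delta$ when the series is cut at the right place. The
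series can diverge. Our main result is that, for non-singular noise, it
nevertheless determines the growth rate exactly. It is Borel summable, it can
be rearranged into a convergent series for large $\delta$, and an explicit
summation formula recovers $\chi(\delta)$ from the coefficients for every
$\delta>0$. The same holds for all moments of the equilibrium spatial
distribution. As applications, we show that the growth rate is either
independent of the speed of dispersal or eventually strictly monotone in it, and
that a current around a ring of patches can reverse the direction of selection
on fast dispersers.
\end{abstract}

\maketitle

\section{Introduction}

When good and bad years do not coincide across a landscape, a lineage that
spreads itself over several patches is partly insured against local misfortune.
The insurance has a price, because dispersers also end up in patches that are
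poor on average. The net effect is measured by the stochastic growth rate, the
almost sure exponential rate of change of the total population.
\citet{ERSS} studied this rate for a linear system of stochastic differential
equations on $n$ patches. They expressed it through the first two moments of the
equilibrium spatial distribution of the population. \citet{HNY} later showed
that its sign decides between persistence and extinction in models with density
dependence.

The equilibrium distribution solves a degenerate partial differential equation
on a simplex, and in general no closed form is available beyond two patches. To
get around this, \citet[Theorem~5.2]{ERSS} multiplied a fixed dispersal matrix
$Q$ by a speed $\delta$. Assuming that $Q$ is reversible and that the noise is
non-singular, they proved
\begin{equation}\label{eq:old}
\chi(\delta)=c_0+\frac{c_1}{\delta}+O(\delta^{-5/4}),\qquad \delta\to\infty,
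\end{equation}
with explicit $c_0$ and $c_1$. Their conclusions about diffusive movement and
multi-scale landscapes rest on \eqref{eq:old}. However, \eqref{eq:old} does not
cover circulation by wind or water, it does not say how large $\delta$ must be,
and it leaves the effect of faster dispersal undecided when $c_1=0$.

After a change of time, fast dispersal is a small-noise limit, and such limits
have a long history. Expansions of Lyapunov exponents for two-dimensional linear
systems were given by \citet{AM} and \citet{PW}. The method of correctors that we
use to generate coefficients is the adjoint method of \citet{APW}. For
environments that switch rapidly among finitely many states, asymptotic
expansions were obtained by \citet{MS} and \citet{MSS}. At the other extreme,
\citet{STa,STb} bounded the effect of rare migration in discrete time. All of
these results concern a limit. At a fixed parameter value, the two-patch
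exponent is a ratio of Bessel functions (see \citealp{CGG}, who trace the formula
to \citealp{MW}), and Lyapunov exponents of particular systems have been enclosed
by computer-assisted proofs \citep{BCLR}. Divergent series for Lyapunov
exponents are resummed numerically in the physics literature \citep{GM}, and
Borel summability has been proved for the small-time expansion of some gradient
diffusions \citep{AS}. We know of no earlier proof that a perturbation series
determines the growth rate of the $n$-patch model.

In this paper we answer the following questions for an arbitrary number of
patches.
\begin{itemize}
\item Does \eqref{eq:old} hold without reversibility, and what are the later terms?
\item How accurate is the approximation at a given speed of dispersal?
\item Does the series determine the growth rate, and if so, for which speeds?
\end{itemize}

Section~\ref{S:model} sets up the model. In Section~\ref{S:orders} we construct
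the full series and bound its error (Theorem~\ref{thm:orders}).
Section~\ref{S:exact} contains the main result, Theorem~\ref{thm:main}, which
sums the series to $\chi(\delta)$ for every $\delta>0$. Section~\ref{S:discussion}
discusses what remains open. The proofs are in the Appendices.

\section{The Model}\label{S:model}

Let $X^i_t$ be the abundance in patch $i\in\{1,\dots,n\}$, where $n\ge2$. Following
\citet{ERSS}, we consider the It\^o equation
\begin{equation}\label{eq:model}
d\bX_t=\diag(\bX_t)\,(\mu\,dt+d\bE_t)+\delta\,Q^T\bX_t\,dt,
\qquad \bX_0\in[0,\infty)^n\setminus\{0\}.
\end{equation}
Here $\mu\in\R^n$ lists the mean per-capita growth rates. The noise is
$\bE_t=\sum_{k=1}^n\gamma_kB^k_t$, where $\gamma_k\in\R^n$ and the $B^k$ are
independent standard Brownian motions, so its covariance matrix is
$\Sigma=(\sigma_{ij})=\sum_k\gamma_k\gamma_k^T$. The dispersal matrix $Q$ has
non-negative off-diagonal entries and zero row sums, and $\delta>0$.

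\textbf{Throughout, $Q$ is irreducible.} Its stationary distribution is denoted by
$\pi$. We never assume reversibility, and $\Sigma$ may be singular unless we say
otherwise. We write $r_i=\mu_i-\sigma_{ii}/2$ for the stochastic growth rate of
patch $i$ in isolation.

Put $S_t=\bone^T\bX_t$. The vector of proportions $\bY_t=\bX_t/S_t$ lies in the
probability simplex $\Delta$, whose tangent space is
$\Delta_0=\{u\in\R^n:\bone^Tu=0\}$. For a function $f$ on $\Delta$, let $D^jf(y)$
be its $j$-th derivative, a $j$-linear form on $\Delta_0$. For $a\in\R^n$ define
\[
L_0f(y)=Df(y)[Q^Ty],\qquad V_af(y)=Df(y)\bigl[\diag(a)y-(a^Ty)y\bigr].
\]
By It\^o's formula \citep[equation (4)]{ERSS}, $\bY$ is a diffusion with
generator $\delta L_0+L_1$, where
\begin{equation}\label{eq:L1}
L_1f(y)=\sum_i y_i\bigl(\mu_i-(\Sigma y)_i\bigr)Df(y)[e_i-y]
+\frac12\sum_{i,j}\sigma_{ij}y_iy_j\,D^2f(y)[e_i-y,e_j-y]
\end{equation}
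and $e_1,\dots,e_n$ is the standard basis. The Stratonovich form of
\eqref{eq:model} gives the equivalent expression
\begin{equation}\label{eq:L1strat}
L_1=V_r+\frac12\sum_kV_{\gamma_k}^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:logS}
d\log S_t=g(\bY_t)\,dt+\bY_t^Td\bE_t,\qquad g(y):=\mu^Ty-\tfrac12y^T\Sigma y .
\end{equation}

For non-singular $\Sigma$, the next statement is contained in Proposition~3.1 and
Theorem~3.2 of \citet{ERSS}. The singular case, raised as a question by
\citet{HNY}, follows from the classical contraction theorem of \citet{Bir}. We
give the short argument in Appendix~\ref{apx:ergodic}.

\begin{proposition}\label{prop:ergodic}
For each $\delta>0$ the process $\bY$ has a unique stationary law, that of a
random vector $\bY_\infty(\delta)$. From any initial state, $\bY_t$ converges in
law to $\bY_\infty(\delta)$, and
\[
\chi(\delta):=\lim_{t\to\infty}t^{-1}\log S_t=\E[g(\bY_\infty(\delta))]
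\quad\text{almost surely.}
\]
\end{proposition}

We set $\eps=1/\delta$ and $A_\eps=L_0+\eps L_1$. Stationarity and It\^o's formula
give
\begin{equation}\label{eq:stat}
\E[A_\eps f(\bY_\infty(\delta))]=0\qquad\text{for all }f\in C^2(\Delta).
\end{equation}

\section{The stochastic growth rate to all orders}\label{S:orders}

For a polynomial $p$ on $\Delta$, define
\[
\cR p(y)=\int_0^\infty\bigl(p(e^{tQ^T}y)-p(\pi)\bigr)\,dt .
\]
This is the unique polynomial that vanishes at $\pi$ and satisfies
$L_0\cR p=p(\pi)-p$. The operator $\cR$ preserves the space of homogeneous
polynomials of each degree in $y-\pi$, so applying it amounts to solving finitely
many linear equations. Define
\begin{equation}\label{eq:recursion}
g_0=g,\qquad g_{k+1}=L_1\cR g_k,\qquad c_k=g_k(\pi).
\end{equation}
By \eqref{eq:L1}, $g_k$ is a polynomial of degree at most $2k+2$.

The first two coefficients are easy to write down. Let
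$G=\diag(\pi)-\pi\pi^T$ and $\tilde\mu=\mu-\Sigma\pi$. Since
$g(\pi+u)=g(\pi)+\tilde\mu^Tu-\frac12u^T\Sigma u$, we have
$c_0=\mu^T\pi-\frac12\pi^T\Sigma\pi$ and
\begin{equation}\label{eq:c1}
c_1=\int_0^\infty\tilde\mu^Te^{tQ^T}G\tilde\mu\,dt
-\frac12\int_0^\infty\Tr\bigl(e^{tQ^T}G\Sigma Ge^{tQ}\Sigma\bigr)\,dt .
\end{equation}
These agree with the coefficients in \eqref{eq:old}.

Our error bound uses two parameters. The first is the mixing time
\[
\tau=\min\bigl\{t\ge0:\|e^{tQ^T}u\|_1\le\tfrac12\|u\|_1
\text{ for all }u\in\Delta_0\bigr\},
\]
and the second is the demographic rate $M=\max_i|\mu_i|+10\max_i\sigma_{ii}$.
The following theorem is proved in Appendix~\ref{apx:orders}.

\begin{theorem}\label{thm:orders}
For every irreducible $Q$, every covariance matrix $\Sigma$, every $\delta>0$ and
every $N\ge0$,
\begin{equation}\label{eq:bound}
\Bigl|\chi(\delta)-\sum_{k=0}^{N-1}\frac{c_k}{\delta^k}\Bigr|
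\le 5M\,N!\,\Bigl(\frac{15M\tau}{\delta}\Bigr)^N .
\end{equation}
In particular, if $M>0$ and $x=\delta/(15M\tau)\ge1$, then for
$N=\lfloor x\rfloor$ the error is at most $37M\sqrt{x}\,e^{-x}$.
\end{theorem}

Taking $N=2$ removes both hypotheses from \eqref{eq:old} and replaces its error
term by $2250\,M^3\tau^2\delta^{-2}$. We have not tried to optimize the numerical
constants. Example~\ref{ex:two} shows that the factor $N!$ is necessary.

\begin{biology}{ of Theorem~\ref{thm:orders}}
The high dispersal approximation is accurate once the time $\tau/\delta$ needed to
mix the population is short compared with the demographic time scale $1/M$. The
number of patches and the geometry of the landscape affect this guarantee only
through the mixing time.
\end{biology}

\begin{example}[A ring with a current]\label{ex:ring}
Arrange $n\ge3$ patches in a circle, with $Q_{j,j\pm1}=(1\pm\theta)/2$,
$|\theta|\le1$, and no other movement. This matrix is reversible only when
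$\theta=0$, the case treated by \citet{ERSS}. Let $\Sigma=\sigma^2I$ and
$\mu_j=\bar\mu+b\cos(j\varphi)$, where $\varphi=2\pi\ell/n$ and $\ell$ is an
integer with $1\le\ell<n/2$. The matrix $Q$ is normal, with eigenvalues
$\cos(2\pi k/n)-1+i\theta\sin(2\pi k/n)$. Diagonalizing \eqref{eq:c1} and using
$\sum_{k=1}^{n-1}(1-\cos(2\pi k/n))^{-1}=(n^2-1)/6$, we obtain
\begin{equation}\label{eq:ring}
\chi(\delta)=\bar\mu-\frac{\sigma^2}{2n}
+\frac1\delta\left[\frac{b^2}{2\bigl(1-\cos\varphi+\theta^2(1+\cos\varphi)\bigr)}
-\frac{(n^2-1)\sigma^4}{24n^2}\right]+O(\delta^{-2}).
\end{equation}
If
\[
1-\cos\varphi<\frac{12n^2b^2}{(n^2-1)\sigma^4}<2,
\]
then the bracket is positive for $\theta=0$ and negative for $|\theta|=1$.

\begin{biology}{ of equation~\eqref{eq:ring}}
A current reduces the benefit of lingering in good habitat, but to this order it
leaves the cost of incomplete risk spreading unchanged. Among fast dispersers, a
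current can therefore turn selection for slower movement into selection for
faster movement.
\end{biology}
\end{example}

\section{Exact formulas for the stochastic growth rate}\label{S:exact}

No bound like \eqref{eq:bound} on the real axis can by itself show that the
coefficients determine $\chi$, since a term such as $e^{-\delta}$ contributes
nothing to any of them. Our main theorem shows that no information is lost in
passing from $\chi$ to its series. To state it, introduce the Borel transform
\[
\cB(t)=\sum_{k\ge0}c_{k+1}\frac{t^k}{k!},
\]
and let $\genfrac{[}{]}{0pt}{}{j}{k}$ denote the unsigned Stirling numbers of the
first kind.

\begin{theorem}\label{thm:main}
Suppose that $Q$ is irreducible and $\Sigma$ is non-singular. There is a constant
$\delta_0>0$ for which the following hold.
\begin{enumerate}
\item[(i)] The function $\chi$ extends meromorphically to the half-plane
$\re\delta>0$. It has no poles on $(0,\infty)$ and none in $\re\delta>\delta_0$.
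\item[(ii)] The series $\cB$ converges near $0$. For some $\rho>0$ it extends
holomorphically to the set of points at distance less than $\rho$ from
$[0,\infty)$, where it satisfies $|\cB(t)|\le Ce^{\delta_0|t|}$. Moreover,
\begin{equation}\label{eq:borel}
\chi(\delta)=c_0+\int_0^\infty e^{-\delta t}\cB(t)\,dt,\qquad\re\delta>\delta_0 .
\end{equation}
\item[(iii)] Let $\omega\ge\max\{2/\rho,2\delta_0\}$ and put
$d_j=\sum_{k=0}^j\genfrac{[}{]}{0pt}{}{j}{k}\omega^{j-k}c_{k+1}$. Then
\begin{align}
\cB(t)&=\sum_{j\ge0}\frac{d_j}{j!\,\omega^j}\,(1-e^{-\omega t})^j
&&\text{for all }t\ge0,\label{eq:Bseries}\\
\chi(\delta)&=c_0+\sum_{j\ge0}\frac{d_j}{\delta(\delta+\omega)\cdots(\delta+j\omega)}
&&\text{for all }\delta>\omega,\label{eq:factorial}
\end{align}
and both series converge absolutely.
\item[(iv)] For every $\delta>0$,
\begin{equation}\label{eq:all}
\chi(\delta)=c_0+\lim_{\eta\downarrow0}\int_0^\infty t^{-\eta t}e^{-\delta t}\cB(t)\,dt .
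\end{equation}
\end{enumerate}
Parts \textup{(ii)} and \textup{(iii)} also hold for singular $\Sigma$, provided
that $r\in\Sigma\R^n+\R\bone$.
\end{theorem}

Together, \eqref{eq:recursion}, \eqref{eq:Bseries} and \eqref{eq:all} express the
growth rate at any speed of dispersal in terms of $\mu$, $\Sigma$ and $Q$, with no
differential equation left to solve. The summation procedures are classical:
(ii) uses Nevanlinna's criterion in the form given by \citet{Sokal}, (iii) is the
factorial series of Nevanlinna and N\"orlund, and (iv) is an integral form of
Lindel\"of's method \citep{Hardy}. What is new is that they apply to $\chi$. This
comes from the next two propositions, which concern complex values of $\delta$,
where there is no stochastic process to appeal to.

\begin{proposition}\label{prop:halfplane}
Suppose that $r\in\Sigma\R^n+\R\bone$. There are constants $\delta_0$ and $C$ such
that $\chi$ extends holomorphically to $\re\delta>\delta_0$ and, on this
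half-plane,
\begin{equation}\label{eq:complexbound}
\Bigl|\chi(\delta)-\sum_{k=0}^{N-1}c_k\delta^{-k}\Bigr|\le C^{N+1}N!\,|\delta|^{-N}
\qquad\text{for all }N\ge0 .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:mero}
Suppose that $\Sigma$ is non-singular. Then $\chi$ extends meromorphically to
$\re\delta>0$, with no poles on $(0,\infty)$.
\end{proposition}

Proposition~\ref{prop:halfplane} is proved in Appendix~\ref{apx:halfplane}. We
work in a Sobolev space of high order, on which dispersal is strictly
dissipative. The use of such spaces to obtain stability under small noise is
familiar from the theory of Ruelle resonances \citep{DZ}. The key point here is
that noise of complex strength $\eps$ costs only a multiple of
$|\eps|^2/\re\eps=1/\re\delta$ in the energy estimate. This gives control on a
whole half-plane, which is exactly the region that Nevanlinna's criterion
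requires.

Proposition~\ref{prop:mero} is proved in Appendix~\ref{apx:mero} using a different
function space. It contains the analyticity on $(0,\infty)$ stated in
Proposition~5.1 of \citet{ERSS}, which we do not use.
Theorem~\ref{thm:main} and the next two corollaries are deduced in
Appendix~\ref{apx:main}.

\begin{corollary}\label{cor:moments}
Let $\phi$ be a polynomial on $\Delta$. Theorem~\ref{thm:main} remains true, with
constants that may depend on $\phi$, when $\chi(\delta)$ is replaced by
$\E[\phi(\bY_\infty(\delta))]$ and $c_k$ by $((L_1\cR)^k\phi)(\pi)$. Hence, for
non-singular $\Sigma$, these coefficients determine the law of
$\bY_\infty(\delta)$ for every $\delta>0$.
\end{corollary}

\begin{corollary}\label{cor:dichotomy}
Suppose that $\Sigma$ is non-singular. If $c_k=0$ for all $k\ge1$, then $\chi$ is
constant on $(0,\infty)$. Otherwise, if $k\ge1$ is the first index with
$c_k\neq0$, then
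$\chi'(\delta)=-kc_k\delta^{-k-1}+O(\delta^{-k-2})$ as $\delta\to\infty$.
\end{corollary}

\begin{biology}{ of Theorem~\ref{thm:main}}
The response of a well-mixed population to slightly incomplete mixing, taken to
all orders, fixes its growth rate and its spatial distribution at every speed of
dispersal. In particular, either the speed of dispersal has no effect at all on
growth, or selection among fast dispersers has a definite direction, given by the
first non-zero correction.
\end{biology}

\begin{example}[Two patches]\label{ex:two}
Let $Q_{12}=Q_{21}=\frac12$ and $\Sigma=\sigma^2I$, and put
$\bar\mu=(\mu_1+\mu_2)/2$, $\alpha=(\mu_1-\mu_2)/\sigma^2$ and $x=\delta/\sigma^2$.
The process $H=\log(X^1/X^2)$ has drift $\mu_1-\mu_2-\delta\sinh H$ and
infinitesimal variance $2\sigma^2$. Its stationary density is therefore
proportional to $e^{\alpha h-x\cosh h}$. Averaging the equations for $\log X^1$ and
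$\log X^2$ gives
$\chi=\bar\mu-\frac{\sigma^2}2+\frac\delta2(\E[\cosh H_\infty]-1)$. This is the
known Bessel formula \citep{CGG},
\[
\chi(\delta)=\bar\mu-\frac{\sigma^2}{4}+\frac{\sigma^2}{2}v(x),\qquad
v(x)=-\frac{xK_\alpha'(x)}{K_\alpha(x)}-x-\frac12 .
\]
Bessel's equation becomes $xv'=(2x+1)v+v^2+\frac14-\alpha^2$. By
\eqref{eq:complexbound} we may differentiate the asymptotic series term by term,
so $c_k=\sigma^{2k+2}v_k/2$ for $k\ge1$, where
\[
v_1=\frac{\alpha^2-1/4}{2},\qquad
v_{k+1}=-\frac12\Bigl((k+1)v_k+\sum_{i=1}^{k-1}v_iv_{k-i}\Bigr).
\]
If $|\alpha|<\frac12$, then by induction $v_k$ has sign $(-1)^k$ and
$|v_k|\ge|v_1|\,k!\,2^{1-k}$. Thus $\sum_kc_k\delta^{-k}$ diverges for every
$\delta$. The factor $N!$ in \eqref{eq:bound} cannot be improved, and some
resummation is needed in Theorem~\ref{thm:main}. If $|\alpha|=\frac12$, then every
$v_k$ vanishes, so the first alternative of Corollary~\ref{cor:dichotomy} does
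occur.
\end{example}

\section{Discussion}\label{S:discussion}

\citet{ERSS} asked whether their two-patch formulas have analogues for special
classes of larger landscapes. Theorem~\ref{thm:main} gives an exact representation
for every landscape with non-singular noise. It is a convergent procedure built
from linear algebra rather than a closed form. Corollary~\ref{cor:moments} does
the same for the equilibrium spatial distribution, and it requires no boundary
conditions for the Fokker--Planck equation. By the results of \citet{HNY}, the
sign of \eqref{eq:all} also decides persistence in the corresponding models with
density dependence.

Several questions remain. The constants in Theorem~\ref{thm:orders} are explicit,
but we have not estimated $\delta_0$ or $\rho$, and our argument gives values that
depend on $n$. We give no rate of convergence in \eqref{eq:all}, and that formula
does not readily yield the behaviour as $\delta\to0$, which is known to be
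singular \citep{CGG,STa,STb}. Finally, when $\Sigma$ is singular and
$r\notin\Sigma\R^n+\R\bone$, Theorem~\ref{thm:orders} still applies, but we do not
know whether the series determines $\chi$.

\appendix

\section{Proof of Proposition~\ref{prop:ergodic}}\label{apx:ergodic}

Write $\bX_t=\Phi_t\bX_0$ and let $\Lambda_t=\diag(e^{r_it+E^i_t})$. The matrix
$\Lambda_t^{-1}\Phi_t$ solves an ordinary linear differential equation with
coefficient $\delta\Lambda_t^{-1}Q^T\Lambda_t$. This coefficient is continuous in
$t$, and its off-diagonal entries have the same signs as those of $Q^T$. By
irreducibility, all entries of $\Phi_t$ are positive for $t>0$. Also,
\begin{equation}\label{eq:diaglower}
(\Phi_t)_{ii}\ge\exp\bigl((r_i+\delta Q_{ii})t+E^i_t\bigr).
\end{equation}

A matrix with positive entries maps $\Delta$ projectively onto a set of finite
diameter in Hilbert's metric, and it contracts that metric by a factor less than
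one \citep{Bir}. The propagators over successive unit time intervals are
independent and identically distributed, so the product of their contraction
factors tends to zero almost surely. Writing $\bY^y$ for the solution started at
$y$, we conclude that
\begin{equation}\label{eq:sync}
\sup_{y,y'\in\Delta}\|\bY^y_t-\bY^{y'}_t\|_1\to0\quad\text{almost surely.}
\end{equation}

A stationary law exists because $\bY$ is a Feller process on a compact space. By
\eqref{eq:sync} it attracts every initial law, so it is unique and hence ergodic.
The ergodic theorem and \eqref{eq:sync} show that
$t^{-1}\int_0^tg(\bY_s)\,ds\to\E[g(\bY_\infty)]$ almost surely from every initial
state. The martingale in \eqref{eq:logS} has quadratic variation $O(t)$, so it is
$o(t)$ almost surely. \qed

\section{Proof of Theorem~\ref{thm:orders}}\label{apx:orders}

Put $F_N=\sum_{k<N}\eps^k\cR g_k$. Since $L_0\cR g_k=c_k-g_k$ and
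$L_1\cR g_k=g_{k+1}$, the sum telescopes to give
\begin{equation}\label{eq:telescope}
g+A_\eps F_N=\sum_{k<N}\eps^kc_k+\eps^Ng_N .
\end{equation}
By \eqref{eq:stat}, the left side of \eqref{eq:bound} is at most
$\delta^{-N}\sup_\Delta|g_N|$. It remains to estimate $g_N$.

\medskip\noindent\textbf{A norm on polynomials.}
For $u\in\Delta_0$ let
$|u|=\frac14\sup_{t\ge0}2^{t/\tau}\|e^{tQ^T}u\|_1$. Because
$\|e^{tQ^T}u\|_1\le2^{-\lfloor t/\tau\rfloor}\|u\|_1$, we have
\[
\tfrac14\|u\|_1\le|u|\le\tfrac12\|u\|_1,\qquad|e^{tQ^T}u|\le2^{-t/\tau}|u| .
\]
In particular, $|y-\pi|\le1$ for all $y\in\Delta$.

Identify a homogeneous polynomial $P$ of degree $m$ in $u=y-\pi$ with its symmetric
$m$-linear form, and let $[P]$ be the supremum of $|P(u_1,\dots,u_m)|$ over
$|u_1|,\dots,|u_m|\le1$. Symmetrizing a multilinear form does not increase this
supremum. For a polynomial $p$ with homogeneous parts $P_m$, put
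$[p]=\sum_m[P_m]$. Then $\sup_\Delta|p|\le[p]$. For a finite family
$(p_\beta)$ of polynomials, put $[(p_\beta)]=\sum_m\max_\beta[P_{\beta,m}]$.

We need three estimates. First, $\cR1=0$, and for $P$ homogeneous of degree
$m\ge1$,
\begin{equation}\label{eq:Rbound}
[\cR P]\le\int_0^\infty2^{-mt/\tau}\,dt\;[P]=\frac{\tau}{m\log2}[P].
\end{equation}
Second, $y_i=\pi_i+u_i$, where $\sum_i\pi_i=1$ and $\|u\|_1\le4|u|$. So for any
doubly indexed family,
\begin{equation}\label{eq:ybound}
\Bigl[\Bigl(\sum_iy_ip_{i,\beta}\Bigr)_\beta\Bigr]\le5\,[(p_{i,\beta})_{i,\beta}] .
\end{equation}
Third, $e_i-y=(e_i-\pi)-u$ and $|e_i-\pi|\le1$. Expanding by multilinearity gives
\[
\bigl[(DP(y)[e_i-y])_i\bigr]\le2m[P],\qquad
\bigl[(D^2P(y)[e_i-y,e_j-y])_{i,j}\bigr]\le4m(m-1)[P].
\]

\medskip\noindent\textbf{The recursion.}
Let $a=\max_i|\mu_i|$ and $s=\max_i\sigma_{ii}$, so that $|\sigma_{ij}|\le s$. Apply
\eqref{eq:ybound} once for each factor $y_i$ or $y_j$ in \eqref{eq:L1}. This yields
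\[
[L_1P]\le\bigl(10ma+50ms+50m(m-1)s\bigr)[P]=(10ma+50m^2s)[P].
\]
With \eqref{eq:Rbound}, it follows that for every polynomial $p$,
\begin{equation}\label{eq:step}
[L_1\cR p]\le\frac{\tau}{\log2}\,(10a+50s\deg p)\,[p].
\end{equation}
Since $\deg g_{k-1}\le2k$ and $10/\log2<15$, we get
$[g_k]\le15kM\tau\,[g_{k-1}]$. Also $[g_0]\le5a+\frac{25}{2}s\le5M$ by
\eqref{eq:ybound}. Therefore
\begin{equation}\label{eq:gN}
[g_N]\le5M\,N!\,(15M\tau)^N,
\end{equation}
which proves \eqref{eq:bound}. For $N=\lfloor x\rfloor\ge1$, the inequality
$N!\le e\sqrt N(N/e)^N$ gives $N!\,x^{-N}\le e^2\sqrt x\,e^{-x}$. As $5e^2<37$, the
last assertion follows. \qed

\section{Proof of Proposition~\ref{prop:halfplane}}\label{apx:halfplane}

Functions in this appendix are complex valued. Constants denoted by $C$ or $C_i$
depend only on $Q$, $\mu$ and $\Sigma$.

\medskip\noindent\textbf{A space on which dispersal is dissipative.}
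Give $\Delta_0$ the Euclidean norm
$|u|_*^2=\int_0^\infty\|e^{tQ^T}u\|_2^2\,dt$. Since
$\frac{d}{dt}|e^{tQ^T}u|_*^2=-\|e^{tQ^T}u\|_2^2$, there is a $\kappa>0$ with
$|e^{tQ^T}u|_*\le e^{-\kappa t}|u|_*$. We measure multilinear forms in the
corresponding Hilbert--Schmidt norm.

Choose an integer $m\ge1$ with $2m\kappa+\Tr Q\ge2\kappa$, and put $J=m+n+2$. The
Sobolev space $H^J(\Delta)$ embeds in both $C^m(\Delta)$ and $C^3(\Delta)$. Let
$\cH$ be $H^J(\Delta)$ modulo constants, with inner product
\[
\langle f,\psi\rangle=\sum_{j=1}^{m-1}D^jf(\pi)\cdot\overline{D^j\psi(\pi)}
+\sum_{j=m}^{J}\int_\Delta D^jf\cdot\overline{D^j\psi}\,dy .
\]
The associated norm $\|f\|$ is equivalent to $\|f-f(\pi)\|_{H^J}$. One inequality
is the Sobolev embedding. For the other, Poincar\'e's inequality gives a polynomial
$p$ of degree less than $m$ with $\|f-p\|_{H^J}\le C\|f\|$. The embedding then
bounds $|f(\pi)-p(\pi)|$ and $|D^jp(\pi)|$, $1\le j<m$, by $C\|f\|$. Thus $\cH$ is
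a Hilbert space, and polynomials are dense in it.

Let $T_tf(y)=f(e^{tQ^T}y)$. The affine map $y\mapsto e^{tQ^T}y$ fixes $\pi$, sends
$\Delta$ injectively into itself, and has Jacobian $e^{t\Tr Q}$. Hence
\[
|D^jT_tf(\pi)|\le e^{-j\kappa t}|D^jf(\pi)|,\qquad
\int_\Delta|D^jT_tf|^2\,dy\le e^{-(2j\kappa+\Tr Q)t}\int_\Delta|D^jf|^2\,dy .
\]
By the choice of $m$, $\|T_t\|\le e^{-\kappa t}$ on $\cH$. The semigroup is strongly
continuous on polynomials, and therefore on $\cH$. The domain of its generator
contains the polynomials. Convergence in $H^J$ implies pointwise convergence, so
the generator acts as $L_0$ modulo constants, and we denote it by $L_0$ as well.

\medskip\noindent\textbf{The noise is almost skew-adjoint.}
Fix $a\in\R^n$ and write $V=V_a$. We claim that
\begin{equation}\label{eq:skew}
|\langle Vf,\psi\rangle+\langle f,V\psi\rangle|\le C_a\|f\|\,\|\psi\|,
\qquad f,\psi\in C^\infty(\Delta).
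\end{equation}
The terms evaluated at $\pi$ involve derivatives of orders $1$ to $m$, so they are
controlled by the Sobolev embedding. In the integrals, $D^jVf-VD^jf$ is a
combination of derivatives of $f$ of orders $1$ to $j$ with bounded coefficients,
and likewise for $\psi$. What remains is
\[
\int_\Delta V\bigl(D^jf\cdot\overline{D^j\psi}\bigr)\,dy
=-\int_\Delta(\operatorname{div}V)\,D^jf\cdot\overline{D^j\psi}\,dy .
\]
There is no boundary term, because the vector field $\diag(a)y-(a^Ty)y$ is tangent
to every face of $\Delta$. This proves \eqref{eq:skew}.

To avoid questions about domains, we replace $V$ by a difference quotient. The
flow of $V$ is the group of diffeomorphisms
$y\mapsto e^{t\diag(a)}y/\bone^Te^{t\diag(a)}y$ of $\Delta$. Composition with it
defines operators $U_t$ on $\cH$ that are uniformly bounded for $|t|\le1$. For
$0<h\le1$ let
\[
V^h=(U_h-U_{-h})/(2h),
\]
a bounded operator on $\cH$. For smooth $f$ and $\psi$,
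\[
\langle U_hf,\psi\rangle-\langle f,U_{-h}\psi\rangle
=\int_0^h\bigl(\langle VU_tf,U_{t-h}\psi\rangle
+\langle U_tf,VU_{t-h}\psi\rangle\bigr)\,dt ,
\]
and by \eqref{eq:skew} this is at most $C_a'h\|f\|\|\psi\|$ in modulus. The same
bound holds for $\langle f,U_h\psi\rangle-\langle U_{-h}f,\psi\rangle$. Adding the
two and using density, we get
\begin{equation}\label{eq:skewh}
|\langle V^hf,\psi\rangle+\langle f,V^h\psi\rangle|\le C_a'\|f\|\,\|\psi\|,
\qquad f,\psi\in\cH,\quad0<h\le1 .
\end{equation}

\medskip\noindent\textbf{The energy estimate.}
Write $V_k=V_{\gamma_k}$. The vectors $\gamma_k$ span $\Sigma\R^n$, and
$V_{\bone}=0$. So the hypothesis on $r$ gives real numbers $\beta_k$ with
$V_r=\sum_k\beta_kV_k$. In view of \eqref{eq:L1strat}, we set
\[
L_1^h=\sum_k\Bigl(\tfrac12(V_k^h)^2+\beta_kV_k^h\Bigr).
\]
Taylor's theorem along the flows shows that, for $f\in\cH$ and $0<h\le1$,
\begin{equation}\label{eq:consistent}
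\sup_\Delta|L_1^hf|\le C\|f\|,\qquad\sup_\Delta|L_1^hf-L_1f|\le Ch\|f\| .
\end{equation}
It also shows that $L_1^hf\to L_1f$ in $H^J(\Delta)$ when $f$ is a polynomial.

By \eqref{eq:skewh}, $\langle(V_k^h)^2f,f\rangle$ differs from the real number
$-\|V_k^hf\|^2$ by at most $C\|V_k^hf\|\|f\|$. Hence, for complex $\eps=1/\delta$
with $\re\eps>0$,
\begin{equation}\label{eq:energy}
\re\langle\eps L_1^hf,f\rangle
\le\sum_k\Bigl(-\frac{\re\eps}{2}\|V_k^hf\|^2+C_1|\eps|\,\|V_k^hf\|\,\|f\|\Bigr)
\le\frac{nC_1^2}{2}\,\frac{|\eps|^2}{\re\eps}\|f\|^2
=\frac{nC_1^2}{2\re\delta}\|f\|^2 .
\end{equation}
Take $C_1>0$, put $\delta_0=nC_1^2/\kappa$, and suppose from now on that
$\re\delta>\delta_0$. Then $L_0+\kappa$ generates a contraction semigroup, and
$\eps L_1^h-\kappa/2$ is bounded and dissipative. The sum of two such operators
generates a contraction semigroup \citep[Section~3.3]{Pazy}. It follows that
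$L_0+\eps L_1^h$ is invertible and
\begin{equation}\label{eq:inverse}
\|(L_0+\eps L_1^h)^{-1}\|\le2/\kappa .
\end{equation}
The inverse is holomorphic in $\eps$, by the Neumann series.

\medskip\noindent\textbf{Passing to the limit.}
For $\phi\in H^J(\Delta)$ let $f=-(L_0+\eps L_1^h)^{-1}\phi\in\cH$. The function
$\phi+L_0f+\eps L_1^hf$ is then constant on $\Delta$. Call its value
$\nu^h_\eps(\phi)$. Since $L_0f(\pi)=0$,
\[
\nu_\eps^h(\phi)=\phi(\pi)+\eps\,(L_1^hf)(\pi).
\]
Thus $\nu^h_\eps$ is a linear functional that depends holomorphically on $\eps$. By
\eqref{eq:consistent}, \eqref{eq:inverse} and the bound $|\eps|<1/\delta_0$,
\begin{equation}\label{eq:nubound}
|\nu_\eps^h(\phi)|\le C\|\phi\|_{H^J}
\qquad\text{uniformly in $h$ and in $\re\delta>\delta_0$.}
\end{equation}
By construction, $\nu_\eps^h(1)=1$ and $\nu_\eps^h((L_0+\eps L_1^h)F)=0$ for every
polynomial $F$.

If $\delta>\delta_0$ is real and $\phi=g$, then \eqref{eq:consistent} and
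\eqref{eq:inverse} give $\sup_\Delta|g+A_\eps f-\nu_\eps^h(g)|\le Ch$. By
\eqref{eq:stat}, $|\chi(\delta)-\nu^h_\eps(g)|\le Ch$. Vitali's theorem and
\eqref{eq:nubound} now show that, as $h\to0$, the functions
$\delta\mapsto\nu^h_{1/\delta}(g)$ converge on the whole half-plane
$\re\delta>\delta_0$ to a holomorphic extension of $\chi$.

The identity \eqref{eq:telescope} holds for complex $\eps$. Apply $\nu_\eps^h$ to
it and let $h\to0$. Since
$\nu_\eps^h(A_\eps F_N)=\eps\,\nu_\eps^h((L_1-L_1^h)F_N)\to0$, we obtain
\[
\Bigl|\chi(\delta)-\sum_{k<N}c_k\delta^{-k}\Bigr|\le C|\delta|^{-N}\|g_N\|_{H^J}.
\]
Finally, in the notation of Appendix~\ref{apx:orders}, the $j$-th derivative of a
homogeneous polynomial $P$ of degree $q$ is bounded on $\Delta$ by $Cq^j[P]$ for
$j\le J$. Hence $\|g_N\|_{H^J}\le C(2N+2)^J[g_N]$, and \eqref{eq:gN} gives
\eqref{eq:complexbound}. \qed

\section{Proof of Proposition~\ref{prop:mero}}\label{apx:mero}

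The map $\delta\mapsto\eps=1/\delta$ preserves the right half-plane. That
half-plane is an increasing union of open discs $\Omega$ that are centred on the
real axis and have closure in $\re\eps>0$. By the identity theorem, it suffices to
extend $\eps\mapsto\chi(1/\eps)$ meromorphically, without real poles, to one such
disc. Constants in this appendix may depend on $\Omega$.

\medskip\noindent\textbf{Coordinates and weights.}
The coordinates $z_i=\log(y_i/y_n)$, $i<n$, identify the interior of $\Delta$ with
$\R^{n-1}$. In them $V_a=\sum_{i<n}(a_i-a_n)\partial_{z_i}$. Writing $\nabla$ for the
gradient in $z$, we therefore have
\[
L_1=\tfrac12\nabla\cdot\tilde\Sigma\nabla+\tilde r\cdot\nabla,\qquad
L_0=b\cdot\nabla,\qquad b_i=\frac{(Q^Ty)_i}{y_i}-\frac{(Q^Ty)_n}{y_n}.
\]
Here $\tilde r$ is a constant vector, and $\tilde\Sigma$ is the covariance matrix of
$(E^i_1-E^n_1)_{i<n}$, which is positive definite. Put
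\[
W=\sum_{i\ne j}Q_{ji}\frac{y_j}{y_i},\qquad w=\prod_{i=1}^ny_i^2,\qquad
dm=w\,dz=\Bigl(\prod_{i=1}^ny_i\Bigr)dy_1\cdots dy_{n-1}.
\]
Then $|b|\le C(1+W)$, $|\nabla\log w|\le C$ and $\int(1+W)\,dm<\infty$. A bound on $W$
bounds $y_j/y_i$ whenever $Q_{ji}>0$, and so by irreducibility it bounds all ratios.
Thus $W\to\infty$ as $|z|\to\infty$. Computing in the $y$ coordinates, the divergence
of $L_0$ with respect to $m$ is
\[
\Tr Q+\sum_i(Q^Ty)_i/y_i=2\Tr Q+W .
\]
Hence, for compactly supported $f\in H^1(\R^{n-1})$,
\begin{equation}\label{eq:div}
-\re\int(L_0f)\bar f\,dm=\int\bigl(\Tr Q+\tfrac12W\bigr)|f|^2\,dm .
\end{equation}

Let $\cV$ be the space of $f\in H^1_{\mathrm{loc}}(\R^{n-1})$ for which
\[
\|f\|_\cV^2=\int\bigl(|\nabla f|^2+(1+W)|f|^2\bigr)\,dm<\infty .
\]
By Rellich's theorem and the growth of $W$, the inclusion $\cV\subset L^2(m)$ is
compact. Since $\partial_{z_i}=V_{e_i}$, we also have $C^2(\Delta)\subset\cV$.

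\medskip\noindent\textbf{A holomorphic compact resolvent.}
For $f\in H^1_{\mathrm{loc}}$ and compactly supported $\psi\in H^1$, define
\[
\mathfrak a_\eps(f,\psi)
=\int(\lambda f-b\cdot\nabla f-\eps\,\tilde r\cdot\nabla f)\,\bar\psi\,w\,dz
+\frac\eps2\int\nabla f\cdot\tilde\Sigma\nabla(\bar\psi w)\,dz .
\]
This is the weak form of $\lambda-A_\eps$. By \eqref{eq:div}, for $\eps\in\Omega$ and
compactly supported $f$,
\[
\re\mathfrak a_\eps(f,f)\ge\int\Bigl((\lambda+\Tr Q+\tfrac12W)|f|^2
+c'|\nabla f|^2-C|f||\nabla f|\Bigr)dm ,
\]
where $c'>0$. We may therefore fix $\lambda$ and $c>0$ such that
\begin{equation}\label{eq:coercive}
\re\mathfrak a_\eps(f,f)\ge c\|f\|_\cV^2
\qquad\text{for all such $\eps$ and $f$.}
\end{equation}

Let $\phi\in L^2(m)$. By the Lax--Milgram theorem, the equation
$(\lambda-A_\eps)f=\phi$ has a unique weak solution $f_{j,\eps}$ in
$H^1_0(\{|z|<j\})$. It is holomorphic in $\eps$ and satisfies
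$\|f_{j,\eps}\|_\cV\le c^{-1}\|\phi\|_{L^2(m)}$. Every weak limit point as
$j\to\infty$ is a weak solution on $\R^{n-1}$ that belongs to $\cV$.

There is only one such solution. Indeed, suppose that $f\in\cV$ solves the
homogeneous equation. Let $\zeta_j(z)=\zeta(z/j)$, where $\zeta$ is a real smooth
cutoff equal to $1$ near the origin. Then
\[
\mathfrak a_\eps(\zeta_jf,\zeta_jf)
=\mathfrak a_\eps(\zeta_jf,\zeta_jf)-\mathfrak a_\eps(f,\zeta_j^2f).
\]
After cancellation, each term on the right contains a factor $\nabla\zeta_j$. Since
$|b|\le C(1+W)$, the right side is at most $Cj^{-1}\|f\|_\cV^2$ in modulus. By
\eqref{eq:coercive}, $f=0$.

Denote the solution by $G_\eps\phi$. The operator $G_\eps$ is bounded from $L^2(m)$
to $\cV$, uniformly on $\Omega$, and so it is compact on $L^2(m)$. By uniqueness,
$f_{j,\eps}\to G_\eps\phi$ weakly for each $\eps$. Vitali's theorem shows that
$G_\eps$ is weakly holomorphic in $\eps$, and hence holomorphic in operator norm.
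Uniqueness also gives
\begin{equation}\label{eq:leftinverse}
G_\eps(\lambda-A_\eps)f=f,\qquad f\in C^2(\Delta).
\end{equation}

\medskip\noindent\textbf{The Poisson equation.}
Let $\ell(f)=\int f\,dm/\int dm$, regarded as a constant function when necessary.
Define an operator on $L^2(m)$ by
\[
\cT_\eps f=f-G_\eps\bigl(\lambda f-\ell(f)\bigr).
\]
It is the identity minus a holomorphic family of compact operators. By
\eqref{eq:leftinverse},
\begin{equation}\label{eq:T}
\cT_\eps f=G_\eps\bigl(\ell(f)-A_\eps f\bigr),\qquad f\in C^2(\Delta).
\end{equation}

Fix a real $\eps\in\Omega$. Let $P_t$ be the transition semigroup of
$(\bY_{\eps t})_{t\ge0}$, which has generator $A_\eps$. We have
$\bY^y_t=\Phi_ty/\bone^T\Phi_ty$, and by \eqref{eq:diaglower} every derivative of this
map in $y$ is bounded on $\Delta$ by a random variable with moments of all orders,
locally uniformly in $t$. So for $\phi\in C^\infty(\Delta)$, the function $P_t\phi$ is
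smooth on $\Delta$, its derivatives are jointly continuous in $(t,y)$, and
$\partial_tP_t\phi=A_\eps P_t\phi$.

Put $\langle\phi\rangle=\E[\phi(\bY_\infty(1/\eps))]$ and
\[
f_T=\int_0^T(1-t/T)P_t\phi\,dt+\text{constant},
\]
with the constant chosen so that $\ell(f_T)=\langle\phi\rangle$. Integration by parts
in $t$ gives
\[
\ell(f_T)-A_\eps f_T=\phi+\langle\phi\rangle-\frac1T\int_0^TP_t\phi\,dt .
\]
By Proposition~\ref{prop:ergodic}, the right side tends to $\phi$ pointwise and
boundedly as $T\to\infty$, and hence in $L^2(m)$. So \eqref{eq:T} gives
\begin{equation}\label{eq:approx}
\cT_\eps f_T\to G_\eps\phi\quad\text{in }L^2(m).
\end{equation}

The range of $\cT_\eps$ is closed, so it contains $G_\eps\phi$ for every smooth $\phi$.
By \eqref{eq:leftinverse} it then contains $C^\infty(\Delta)$, which is dense in
$L^2(m)$. Thus $\cT_\eps$ is onto, and by the Fredholm alternative it is invertible.
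Applying $\ell\circ\cT_\eps^{-1}$ to \eqref{eq:approx}, we find that
\begin{equation}\label{eq:rep}
\E[\phi(\bY_\infty(1/\eps))]=\ell\bigl(\cT_\eps^{-1}G_\eps\phi\bigr)
\qquad\text{for all real }\eps\in\Omega .
\end{equation}

The analytic Fredholm theorem \citep[Theorem~VI.14]{RS} states that if $K_\eps$ is a
holomorphic family of compact operators on a connected open set, and $I-K_\eps$ is
invertible at one point, then $(I-K_\eps)^{-1}$ is meromorphic on that set. Hence the
right side of \eqref{eq:rep} is meromorphic on $\Omega$. It is holomorphic near each
real point, because $\cT_\eps$ is invertible there. Taking $\phi=g$ completes the
proof. \qed

\section{Proofs of Theorem~\ref{thm:main} and its corollaries}\label{apx:main}

\noindent\textbf{Part (i).}
A non-singular $\Sigma$ satisfies the hypothesis of Proposition~\ref{prop:halfplane}.
The extensions given by Propositions~\ref{prop:halfplane} and~\ref{prop:mero} agree on
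$(\delta_0,\infty)$, and so they agree on $\re\delta>\delta_0$.

\medskip\noindent\textbf{Part (ii).}
We use the following theorem \citep{Sokal}. Suppose that $F$ is holomorphic on the disc
$\{\eps:\re(1/\eps)>\delta_0\}$ and satisfies
\[
\Bigl|F(\eps)-\sum_{k<N}a_k\eps^k\Bigr|\le C_0K^NN!\,|\eps|^N
\]
there for all $N$. Then $\sum_ka_kt^k/k!$ converges for $|t|<1/K$. For each $\rho<1/K$,
its sum extends holomorphically to the points at distance less than $\rho$ from
$[0,\infty)$, and is $O(e^{\delta_0|t|})$ there. Finally, on the disc, $F(\eps)$ equals
$\eps^{-1}$ times the Laplace transform of this extension at $1/\eps$.

Since $N+1\le2^N$, Proposition~\ref{prop:halfplane} shows that the theorem applies to
$F(\eps)=(\chi(1/\eps)-c_0)/\eps$ with $a_k=c_{k+1}$. This is (ii).

\medskip\noindent\textbf{Part (iii).}
For $|x|<1$, the point $t=-\omega^{-1}\log(1-x)$ satisfies $\re t>-\omega^{-1}\log2$ and
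$|\im t|<\pi/(2\omega)$. Its distance from $[0,\infty)$ is therefore less than
$2/\omega\le\rho$. So $\psi(x)=\cB(-\omega^{-1}\log(1-x))$ is holomorphic in the unit
disc. Because $\omega\ge2\delta_0$, it satisfies $|\psi(x)|\le C|1-x|^{-1/2}$. This bound
is integrable on the circles $|x|=\text{constant}<1$, uniformly in the radius. By
Cauchy's formula, the Taylor coefficients of $\psi$ are bounded. The identity
\[
\frac{(-\log(1-x))^k}{k!}=\sum_{j\ge k}\genfrac{[}{]}{0pt}{}{j}{k}\frac{x^j}{j!}
\]
shows that these coefficients are $d_j/(j!\,\omega^j)$, which proves \eqref{eq:Bseries}.

The sum of the moduli of the terms in \eqref{eq:Bseries} is at most $Ce^{\omega t}$. For
$\delta>\omega$ we may thus integrate term by term in \eqref{eq:borel}. Since
\[
\int_0^\infty e^{-\delta t}(1-e^{-\omega t})^j\,dt
=\frac{j!\,\omega^j}{\delta(\delta+\omega)\cdots(\delta+j\omega)},
\]
we obtain \eqref{eq:factorial}. Parts (ii) and (iii) used only
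Proposition~\ref{prop:halfplane}, so they hold whenever $r\in\Sigma\R^n+\R\bone$.

\medskip\noindent\textbf{Part (iv).}
Fix $\delta>0$ and put
\[
\cB_*(t)=\cB(t)-c_1e^{-t},\qquad\Psi(s)=\chi(s)-c_0-\frac{c_1}{s+1}.
\]
Since $t^{-\eta t}\le e^{\eta/e}$ for $t>0$, dominated convergence shows that the term
$c_1e^{-t}$ contributes $c_1/(\delta+1)$ to the limit in \eqref{eq:all}. We must show that
$\cB_*$ contributes $\Psi(\delta)$.

On $\re s>\delta_0$, the function $\Psi$ is the Laplace transform of $\cB_*$, and
$\Psi(s)=O(|s|^{-2})$ by \eqref{eq:complexbound}. Fix $\xi>\max\{\delta,\delta_0\}$.
Laplace inversion and Fubini's theorem give
\[
\int_0^\infty t^{-\eta t}e^{-\delta t}\cB_*(t)\,dt
=\frac1{2\pi i}\int_{\re s=\xi}k_\eta(s-\delta)\Psi(s)\,ds,\qquad
k_\eta(z):=\int_0^\infty e^{zt-\eta t\log t}\,dt .
\]
The function $k_\eta$ is entire. By (i), there is an $a\in(0,\delta)$ such that $\Psi$ is
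holomorphic near the rectangle
\[
\{s:\delta-a\le\re s\le\xi,\ |\im s|\le a\}.
\]
Replace the part of the line $\re s=\xi$ that bounds this rectangle by the other three
sides, and call the new contour $\mathcal C$. For $s\in\mathcal C$, the point $z=s-\delta$
satisfies $|z|\ge a$ and $|\arg z|\ge\alpha$, where $\alpha=\arctan(a/(\xi-\delta))$.

Suppose that $\alpha\le\arg z\le\pi$; the other case follows by conjugation. In the
definition of $k_\eta(z)$, rotate the path of integration to the ray
$\arg t=(\pi-\alpha)/2$. This is legitimate because the integrand decays faster than any
exponential in the sector swept out. On the new ray,
\[
\re(zt)\le-a|t|\sin(\alpha/2),\qquad|e^{-\eta t\log t}|\le e^{\eta/e+2\eta|t|}.
\]
Hence $k_\eta(s-\delta)$ is bounded uniformly for $s\in\mathcal C$ and small $\eta$, and it
tends to $1/(\delta-s)$ as $\eta\downarrow0$. By dominated convergence, the limit we seek is
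\[
\frac1{2\pi i}\int_{\mathcal C}\frac{\Psi(s)}{\delta-s}\,ds .
\]
The function $\Psi$ is holomorphic on and to the right of $\mathcal C$, it is $O(|s|^{-2})$
there, and $\delta$ lies to the right of $\mathcal C$. Closing the contour on the right
gives $\Psi(\delta)$, as required. \qed

\medskip\noindent\textbf{Corollary~\ref{cor:moments}.}
Put $\phi_k=(L_1\cR)^k\phi$. Then $\deg\phi_k\le2k+\deg\phi$, and \eqref{eq:step} gives
$[\phi_k]\le C^{k+1}k!$. The identity \eqref{eq:telescope} holds with $\phi_k$ in place of
$g_k$. No other property of $g$ was used in Appendix~\ref{apx:halfplane}, and
\eqref{eq:rep} was proved for every smooth $\phi$. So both propositions, and the arguments
above, apply to $\E[\phi(\bY_\infty(\delta))]$. A probability measure on $\Delta$ is
determined by its moments. \qed

\medskip\noindent\textbf{Corollary~\ref{cor:dichotomy}.}
If $c_k=0$ for all $k\ge1$, then $\cB=0$, and \eqref{eq:all} gives $\chi(\delta)=c_0$ for
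all $\delta>0$. Otherwise, \eqref{eq:complexbound} gives
$\chi(s)-c_0-c_ks^{-k}=O(|s|^{-k-1})$ on $\re s>\delta_0$. Cauchy's estimate on the disc
$|s-\delta|\le\delta/2$ yields the formula for $\chi'(\delta)$. \qed

\end{document}
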